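\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{st}{Theorem}[section]
\newtheorem{prop}[st]{Proposition}
\newtheorem{lem}[st]{Lemma}
\theoremstyle{definition}
\newtheorem{num}[st]{}
\newenvironment{pf}{\par\noindent\emph{proof}: }{\hfill$\square$\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\gc}{\Gamma_c}
\newcommand{\ga}{\gamma}
\newcommand{\f}{\varphi}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\conv}{C_c^\infty(\G)}

\begin{document}
\title{Cyclic Homology of \'Etale Groupoids; A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Crainic's computation of the elliptic and hyperbolic components of the cyclic homology of \'etale groupoids, Hausdorff or not, both for crossed products and for smooth convolution algebras. Tensoring twice with the standard resolution takes the place of the homology of \'etale categories and of the cyclic Eilenberg--Zilber theorem. Two clauses of the original statement are false as printed; the error in one of them was noticed by Ponge. We give counterexamples to both and prove corrected versions.
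\par{\bf Keywords}: cyclic homology, \'etale groupoids, crossed products, Euler class.
\end{abstract}

\tableofcontents

\section{Introduction}

The cyclic homology of the convolution algebra $\conv$ of an \'etale groupoid serves as a de Rham theory for its space of orbits. It is carried by the loops of $\G$, and it can be localized at an invariant set $\OO$ of loops. The answer involves two groupoids over $\OO$, the centralizer $\Z$ and the normalizer $\N$. Its form depends on whether the loops have finite order (the \emph{elliptic} case) or infinite order (the \emph{hyperbolic} case).

Manifolds were treated by Connes \cite{Co}, groups by Burghelea \cite{Bu}, and group actions by Feigin--Tsygan \cite{FT}, Nistor \cite{Ni} and Getzler--Jones \cite{GJ}. Brylinski and Nistor \cite{BN} computed the elliptic components for Hausdorff groupoids, and the general theorem is due to Crainic \cite{Cr}. For group actions, Ponge \cite{P1} later gave a proof by explicit quasi-isomorphisms. Three steps account for most of the work:
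\par 1) separating the groupoid from the coefficients without losing the cyclic structure;
\par 2) identifying $S$ with an Euler class on the hyperbolic components;
\par 3) reducing the complex of $\conv$ to the loops.

In \cite{Cr}, steps 1) and 2) use the homology of \'etale categories such as $\Lambda_\infty\wedge\Z$, deformation retracts of comma categories, and Leray spectral sequences in homology and cohomology. In \cite{P1} they use a bi-paracyclic Eilenberg--Zilber theorem, perturbation lemmas (see \cite{P2}) and a coproduct for paracyclic modules.

We need none of these tools. Let $X$ be the twisted cyclic sheaf of coefficients and $E$ the standard resolution. Put $L_n=X_n\otimes E_n$, and let the subscript $T$ denote coinvariants for the action of the loop. The cyclic complex of the crossed product is resolved by the bar complex of $\N$ with coefficients in $L_T$. Step 1) then consists of two augmentation maps,
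\[ L_T\longleftarrow (L\otimes E)_T\longrightarrow (X\otimes E)_T ,\]
which commute strictly with $b$ and $B$. For step 2) we replace $X$, on the right, by $L/(1-\tau)L$, where $\tau$ is the signed cyclic operator. There $B=0$, so $S$ acts on the factor $E$ alone, where it is the shift of a spliced $2$-extension. Step 3), done in \cite{Cr} with auxiliary double complexes, is done here with one filtration and one cutoff homotopy. We obtain the following results of \cite{Cr}, numbered as in the arXiv version:
\par 4) the elliptic and hyperbolic theorems for crossed products, 3.40 and 3.41 (our \ref{ell}, \ref{hyp});
\par 5) the computation for $\conv$, 4.1--4.7 (our \ref{loops}, \ref{loc}, \ref{sell}, \ref{shyp});
\par 6) its dual form, 4.12 (our \ref{coh}).

Two clauses of 5) are false and have to be changed. The first is the formula $HC_n=\bigoplus_{p+q=n}H_p(\N;\Omega^q)$ for stable hyperbolic components, with the description of the $SBI$-sequence that depends on it. It omits a differential. Ponge \cite{P1} noticed this and corrected it for group actions. We prove the corrected statement for all \'etale groupoids, and the printed formula when the Euler class vanishes. The second is the direct sum decomposition of $HP_*$, which can fail for infinitely many components. Counterexamples are in \ref{ex1} and \ref{ex2}. Everything else in 4)--6) is proved under the original hypotheses.

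Many ingredients are borrowed. The reduction to loops is the idea of \cite{BN}, and cutoff homotopies of this kind go back to \cite{BN,Te}. The Koszul method in \ref{hkr} is that of \cite{Co,BN}. The sheaf $L$ occurs in \cite{Cr}, and for groups in \cite{Ni}. The algebraic use of a free action of the loop to compute hyperbolic components goes back to Marciniak \cite{Ma} and Nistor \cite{Ni}. Parachain complexes and their total complexes come from \cite{GJ}. Tensoring an arbitrary parachain complex with the twisted standard resolution is the organizing idea of \cite{P1}, the work closest to ours. What we add is to apply this construction to $L$ itself and to $L/(1-\tau)L$.

Section 2 recalls the sheaf theory needed to state the results and proves a Shapiro lemma. Section 3 treats crossed products, and section 4 smooth groupoids. No result of \cite{Cr} is used.

\section{Homology of Sheaves on \'Etale Groupoids}

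\subsection{Groupoids and compact supports}

\begin{num}{\bf Conventions}: As in \cite{Cr}, spaces are locally Hausdorff, locally compact and of finite cohomological dimension, and sheaves are sheaves of complex vector spaces. Complexes are chain complexes bounded below, $F[k]_n=F_{n-k}$, and the Koszul sign rule is in force. The sign $\simeq$ denotes a zigzag of quasi-isomorphisms.

Let $\G$ be an \'etale groupoid with space of units $M$, source $s$ and target $r$. The product $gh$ is defined when $s(g)=r(h)$, and $\G^{(n)}$ is the space of composable $n$-tuples. A $\G$-sheaf is a sheaf $F$ on $M$ with a continuous right action $F_{r(g)}\to F_{s(g)}$, $a\mapsto ag$.
\end{num}

\begin{num}\label{gc}{\bf Compact supports}: A sheaf $F$ on a space $V$ is c-soft if it is so on the members of a Hausdorff open cover. Then $\gc(V;F)$ consists of the finite sums of compactly supported sections over Hausdorff opens, viewed as germ-valued functions and extended by zero. We use the following foundational facts. For Hausdorff spaces see \cite{Iv}; the extension, by Mayer--Vietoris, is in \cite{CM}.
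\begin{enumerate}
\item[(a)] c-softness is preserved by \'etale pull-back, by restriction to locally closed subsets, and by tensoring with any sheaf.
\item[(b)] $\gc$ preserves exact sequences and quasi-isomorphisms of complexes of c-soft sheaves.
\item[(c)] For $D\subset V$ closed and $F$ c-soft, $0\to\gc(V\setminus D;F)\to\gc(V;F)\to\gc(D;F)\to0$ is exact.
\item[(d)] For $f:V\to V'$ \'etale and $F$ c-soft, the sheaf $f_!F$, with stalks $\bigoplus_{f(x)=y}F_x$, is c-soft, and $\gc(V';f_!F)=\gc(V;F)$.
\end{enumerate}
We write $(a\,|\,x)$ for a germ $a$ at $x$. A formula $(a\,|\,x)\mapsto(a'\,|\,f(x))$ with $f$ \'etale defines a map on $\gc$ by summation over the fibers.
\end{num}

\begin{num}\label{hom}{\bf Homology} (\cite{CM}): For an \'etale groupoid $\K$ and a c-soft $\K$-sheaf $F$, put $\Br_p(\K;F)=\gc(\K^{(p)};F)$, where $F$ is pulled back along $r(g_1)$. The face $d_0$ sends $(a\,|\,g_1,\dots,g_p)$ to $(ag_1\,|\,g_2,\dots,g_p)$, the inner faces multiply neighbors, and $d_p$ drops $g_p$.

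Choose a finite resolution $\C\to I$ by c-soft $\K$-sheaves in degrees $\le0$, for instance the truncated Godement resolution. For any complex $F$ of $\K$-sheaves put
\[ \BB(\K;F)=\mathrm{Tot}\,\Br(\K;F\otimes I),\qquad \HH_*(\K;F)=H_*(\BB(\K;F)). \]
For a single sheaf we write $H_*(\K;F)$. By \ref{gc}(a),(b), the functor $\BB(\K;-)$ is exact and preserves quasi-isomorphisms, and $I$ can be omitted when $F$ consists of c-soft sheaves. A class in $H^k(\K;\C)$ is a morphism $\C\to\C[k]$ in the derived category of $\K$-sheaves. Tensoring it with $F$ defines the cap product, which makes $\HH_*(\K;F)$ a module over $H^*(\K;\C)$.
\end{num}

\subsection{Centralizers and normalizers}

\begin{num}{\bf The groupoids $\Z$ and $\N$}: Let $\Lambda=\{\ga\in\G: s(\ga)=r(\ga)\}$ be the space of loops. Fix a conjugation invariant subspace $\OO\subset\Lambda$. By our conventions it is locally compact, that is, locally closed. It is \emph{elliptic} if all its elements have finite order, and \emph{hyperbolic} if all have infinite order.

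The centralizer $\Z=\OO\rtimes\G$ has arrows $(\ga,g):g^{-1}\ga g\to\ga$. The arrows $\theta_\ga=(\ga,\ga)$ are central, so they act on every $\Z$-sheaf by a natural automorphism $T$. The normalizer $\N$ is the \'etale groupoid obtained by dividing the arrows of $\Z$ by the powers of $\theta$. Thus $\N$-sheaves are the $\Z$-sheaves with $T=1$, and $F_T=F/(1-T)F$ is an $\N$-sheaf for every $\Z$-sheaf $F$.
\end{num}

\begin{num}{\bf The standard resolution}: Let $P_\ga$ be the set of arrows of $\Z$ ending at $\ga$; we identify it with $r^{-1}(s(\ga))\subset\G$. Let $E_n$ be the $\Z$-sheaf with stalks $\C[P_\ga^{n+1}]$, on which $g$ acts by $h_i\mapsto g^{-1}h_i$. Omitting and repeating $h_i$ in $(h_0,\dots,h_n)$ define faces $d_i$ and degeneracies $s_i$, and the augmentation $\epsilon:E\to\C$ is a resolution. The cyclic group $\langle\ga\rangle$ acts freely on $P_\ga$. For a complex $F$ of $\Z$-sheaves put
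\[ \Phi F=(F\otimes E)_T . \]
\end{num}

\begin{lem}\label{shapiro}
If $F$ is a c-soft $\Z$-sheaf, then $(F\otimes E_n)_T$ is c-soft, and $\Br(\N;(F\otimes E_n)_T)$ is a resolution of $\Br_n(\Z;F)$, with augmentation
\[ \pi(a\,|\,h_0,\dots,h_n)=(ah_0\,|\,h_0^{-1}h_1,\dots,h_{n-1}^{-1}h_n). \]
\end{lem}

\begin{pf}
Put $R=F\otimes E_{n-1}$, where $E_{-1}=\C$. The substitution $h_i=g_1\cdots g_i$ identifies $R$ with $\rho_!\rho^*F$, where $\rho:\Z^{(n)}\to\OO$ is the target of $g_1$. So $R$ is c-soft and $\gc(\OO;R)=\Br_n(\Z;F)$.

Sending $(a\,|\,h_0,\dots,h_n)$ to $(a\,|\,h_1,\dots,h_n)h_0$ identifies $(F\otimes E_n)_\ga$ with $\bigoplus_{h_0\in P_\ga}R_{s(h_0)}$, and $T$ merely permutes the summands. Hence $(F\otimes E_n)_T=r_!s^*R$, where now $r,s$ are the target and source of $\N$. This sheaf is c-soft. Writing $k_0$ for the class of $h_0^{-1}$, its bar complex becomes $\gc(\N^{(p+1)};R)$ in degree $p$. The faces multiply neighbors in $(k_0,\dots,k_p)$ or drop $k_p$, and $\pi$ drops $k_0$. The map $(c\,|\,k_0,\dots,k_p)\mapsto(c\,|\,1,k_0,\dots,k_p)$ contracts the augmented complex.
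\end{pf}

\begin{lem}\label{phi}
Let $F$ be a complex of $\Z$-sheaves.
\begin{enumerate}
\item[(a)] $\Phi$ preserves quasi-isomorphisms.
\item[(b)] If each stalk $(F_n)_\ga$ is projective over $\C[\langle\ga\rangle]$, then $1\otimes\epsilon:\Phi F\to F_T$ is a quasi-isomorphism. This always applies when $\OO$ is elliptic.
\item[(c)] $\HH_*(\N;\Phi F)=\HH_*(\Z;F)$.
\end{enumerate}
\end{lem}

\begin{pf}
The stalks of $F\otimes E$ are free over $\C[\langle\ga\rangle]$. A quasi-isomorphism of bounded below complexes of projective modules is a homotopy equivalence, so it remains one on coinvariants. With Maschke's theorem this gives (a) and (b). For (c), choose $I$ over $\N$, apply \ref{shapiro} to the terms of $F\otimes I$, and note that $\pi$ takes the faces of $E$ to those of $\Br(\Z;-)$.
\end{pf}

\section{Cyclic Homologies of Sheaves and of Crossed Products}

\subsection{Twisted cyclic sheaves}

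\begin{num}\label{para}{\bf Mixed and parachain complexes}: The cyclic complex of a mixed complex $(F,b,B)$ is $CC(F)=\bigoplus_{i\ge0}F[2i]$ with differential $b+BS$, where $S$ lowers $i$ by one. The groups $HH_*$, $HC_*$, $HP_*$ are the homologies of $(F,b)$, $CC(F)$ and $\varprojlim_S CC(F)$. The $SBI$-sequence comes from $0\to F\to CC(F)\to CC(F)[2]\to0$. A morphism which is a quasi-isomorphism for $b$ induces isomorphisms on all three \cite{Lo}.

A \emph{parachain complex} (\cite{GJ}) will mean a graded $\Z$-sheaf with operators $b,B$ of degrees $-1,1$ such that
\[ b^2=B^2=0,\qquad bB+Bb=1-T . \]
Morphisms commute with $b$ and $B$, and quasi-isomorphisms refer to $b$. A tensor product of parachain complexes is again one, with the usual $b$ and with
\[ B=B\otimes1+T\otimes B , \]
because $(1-T)\otimes1+T\otimes(1-T)=1-T\otimes T$. If $F$ is a parachain complex, then $F_T$ is a mixed complex of $\N$-sheaves. So $\BB(\N;F_T)$ is a mixed complex of vector spaces, with $B$ acting on the coefficients, and its cyclic complex is $\BB(\N;CC(F_T))$.
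\end{num}

\begin{num}\label{cyc}{\bf $\theta$-cyclic sheaves}: A $\theta$-cyclic sheaf is a simplicial $\Z$-sheaf $X$ with operators $t$ on $X_n$ such that
\[ d_0t=d_n,\quad s_0t=t^2s_n,\quad d_it=td_{i-1},\quad s_it=ts_{i-1}\ \ (1\le i\le n),\quad t^{n+1}=T . \]
On $X_n$ put $b=\sum_{i\le n}(-1)^id_i$, $b'=\sum_{i<n}(-1)^id_i$, $\tau=(-1)^nt$, $\nu=1+\tau+\dots+\tau^n$ and $\eta=ts_n$. The usual identities read
\[ b(1-\tau)=(1-\tau)b',\quad b'\nu=\nu b,\quad \nu(1-\tau)=1-T,\quad b'\eta+\eta b'=1 . \]
Since $\eta^2$ commutes with $b'$, the operator $\eta'=\eta b'\eta=\eta-\eta^2b'$ is a contraction of $b'$ with square zero. Hence $B=(1-\tau)\eta'\nu$ makes $X$ a parachain complex, functorially (see \cite{GJ,P1}). For a cyclic vector space these formulas give a mixed complex with the same homologies as the $(b,b')$-bicomplex \cite[\S2.1]{Lo}.

The resolution $E$ is $\theta$-cyclic, with
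\[ t(h_0,\dots,h_n)=(\ga^{-1}h_n,h_0,\dots,h_{n-1}), \]
and $\epsilon:E\to\C$ is a parachain morphism, $\C$ being placed in degree $0$. Therefore \emph{$\Phi$ takes parachain complexes to mixed complexes of $\N$-sheaves, and $\Phi F\to F_T$ is a morphism of mixed complexes}.
\end{num}

The next lemma contains steps 1) and 2) of the introduction.

\begin{lem}\label{key}
Let $X$ be a $\theta$-cyclic sheaf, and let $L_n=X_n\otimes E_n$ with the diagonal $\theta$-cyclic structure.
\begin{enumerate}
\item[(a)] The map $L\to X$, $(a\,|\,h_0,\dots,h_n)\mapsto a$, is a quasi-isomorphism.
\item[(b)] The maps $L_T\leftarrow\Phi L\to\Phi X$ are quasi-isomorphisms of mixed complexes.
\item[(c)] If $\OO$ is hyperbolic, put $Y=L/(1-\tau)L$. Then $L\to Y$ is a quasi-isomorphism of parachain complexes, and $T=1$, $B=0$ on $Y$.
\end{enumerate}
\end{lem}

\begin{pf}
(a) At the stalk at $\ga$, the map $a\mapsto(a\,|\,1,\dots,1)$ is a homotopy inverse, by the prism operator $\sum_i(-1)^i(s_ia\,|\,h_0,\dots,h_i,1,\dots,1)$.

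(b) The stalks of $L$ are free over $\C[\langle\ga\rangle]$, so \ref{phi}(b) applies to the first map. For the second use \ref{phi}(a).

(c) On a free $\C[T,T^{-1}]$-module $1-T=\nu(1-\tau)$ is injective, hence so is $1-\tau$. Thus
\[ 0\longrightarrow(L,b')\xrightarrow{\,1-\tau\,}(L,b)\longrightarrow(Y,b)\longrightarrow0 \]
is exact, and its first term is contractible. Both $1-T$ and $B$ take values in $(1-\tau)L$.
\end{pf}

\subsection{The Euler class; Gysin sequences}

\begin{num}\label{euler}{\bf The Euler class}: Let $\OO$ be hyperbolic. The stalks of $E_T$ compute $H_*(\mathbb{Z};\C)$. So $E_T$ is quasi-isomorphic to its two-term quotient mixed complex $Q$, with $Q_0=(E_0)_T$ and $Q_1=(E_1)_T/b(E_2)_T$. Moreover there is an exact sequence of $\N$-sheaves
\[ 0\longrightarrow\C\xrightarrow{\ j\ }Q_1\xrightarrow{\ b\ }Q_0\xrightarrow{\ \epsilon\ }\C\longrightarrow0, \]
where $j(1)$ is the class of $(\ga^{-1}h,h)$ for any $h\in P_\ga$. The class $e\in H^2(\N;\C)$ of this extension is the \emph{Euler class}; this is also the definition in \cite{Cr}.

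In degree $0$ we have $B(h)=(\ga^{-1}h,h)+(\ga^{-1}h,\ga^{-1}h)$, and the last term is a boundary. Hence $B=j\epsilon$ on $Q$, and
\[ W:=CC(Q)=\bigl(\cdots\xrightarrow{\ j\epsilon\ }Q_1\xrightarrow{\ b\ }Q_0\xrightarrow{\ j\epsilon\ }Q_1\xrightarrow{\ b\ }Q_0\bigr) \]
is the periodic resolution of $\C$ obtained by splicing the extension with itself. It maps to the extension by the identity in degrees $0,1$ and by $\epsilon$ in degree $2$. This says that \emph{the shift $S:W\to W[2]$ represents $e$}.
\end{num}

\begin{num}\label{gysin}{\bf Gysin sequences}: If $F$ is a mixed complex of $\N$-sheaves, then $\Phi F=F\otimes E_T\simeq F\otimes Q$, and
\begin{equation}\label{tw}
CC(F\otimes Q)=(F\otimes W,\ b\otimes1+1\otimes\partial_W+B\otimes S),
\end{equation}
with periodicity operator $1\otimes S$. When $B=0$ on $F$, this is the ordinary tensor product $F\otimes W\simeq F$. By \ref{phi}(c) and \ref{euler}, the $SBI$-sequence of $\BB(\N;F\otimes Q)$ is then the Gysin sequence of $\Z\to\N$:
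\[ \cdots\to\HH_n(\Z;F)\to\HH_n(\N;F)\xrightarrow{\ \cap e\ }\HH_{n-2}(\N;F)\to\HH_{n-1}(\Z;F)\to\cdots \]
\end{num}

\subsection{Crossed products}

\begin{num}\label{cross}{\bf Definition} (\cite{BN,Cr}): Let $\A$ be a c-soft $\G$-sheaf of unital algebras, and put $\Lambda^{(n)}_\OO=\{(g_0,\dots,g_n)\in\G^{(n+1)}:g_0\cdots g_n\in\OO\}$. Let $C_n(\OO)$ be $\gc$ of the sheaf on $\Lambda_\OO^{(n)}$ with stalks $\A_{s(g_0)}\otimes\dots\otimes\A_{s(g_n)}$. This is a cyclic vector space: $t$ moves the pair $(a_n,g_n)$ to the front, $s_i$ inserts $(1,1)$ after the $i$-th pair, $d_n=d_0t$, and for $i<n$ the face $d_i$ replaces the pairs $i,i+1$ by $((a_ig_{i+1})a_{i+1},\,g_ig_{i+1})$. Its homologies are written $HH_*(\A\rtimes\G)_\OO$, and so on.

Let $X_n$ be the restriction to $\OO$ of $s^*\A^{\otimes(n+1)}$. It is c-soft by \ref{gc}(a). It is $\theta$-cyclic, with the Hochschild faces $d_i$ for $i<n$, the usual degeneracies, and
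\[ t(a_0,\dots,a_n)=(a_n\ga,a_0,\dots,a_{n-1}),\qquad d_n=d_0t. \]

When $\G$ is smooth and $\A=C^\infty_M$, the product $\A_{x_0}\otimes\dots\otimes\A_{x_n}$ is to be read as the space of smooth germs on $M^{n+1}$ at $(x_0,\dots,x_n)$. Then $X_n$ is c-soft because it comes from $C^\infty_{M^{n+1}}$ by restriction and \'etale pull-back. Each formula on tensors in this subsection stands for pull-back along a smooth map, so the proofs cover both readings.
\end{num}

\begin{prop}\label{model}
$C(\OO)\simeq\BB(\N;\Phi X)$ as mixed complexes.
\end{prop}

\begin{pf}
Define $\kappa:\gc(\OO;(L_n)_T)\to C_n(\OO)$, on germs at $\ga$, by
\[ \kappa(a_0,\dots,a_n\,|\,h_0,\dots,h_n)=(a_0h_0,\dots,a_nh_n\,|\,h_n^{-1}\ga h_0,\ h_0^{-1}h_1,\dots,h_{n-1}^{-1}h_n). \]
Substitution shows that $\kappa$ commutes with $t$, with the $s_i$, and with $d_i$ for $i<n$. So it is a map of cyclic vector spaces.

The right side does not change when an arrow of $\Z$ acts on the argument. Therefore $\kappa$ is the map $\pi$ of \ref{shapiro}, followed by the map $\Br_n(\Z;X_n)\to C_n(\OO)$ given by the same formula with $h_0=1$. The latter is an isomorphism: it is bijective on stalks and covers the homeomorphism
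\[ \Z^{(n)}\to\Lambda^{(n)}_\OO,\qquad(\ga;g_1,\dots,g_n)\mapsto((g_1\cdots g_n)^{-1}\ga,g_1,\dots,g_n). \]
By \ref{shapiro}, $\kappa$ induces a quasi-isomorphism of mixed complexes $\mathrm{Tot}\,\Br(\N;L_T)\to C(\OO)$. Now apply \ref{key}(b).
\end{pf}

In the next two theorems a tilde denotes homology sheaves.

\begin{st}[elliptic case]\label{ell}
If $\OO$ is elliptic, then $C(\OO)\simeq\BB(\N;X_T)$. Thus $HH_*$, $HC_*$, $HP_*$ of $\A\rtimes\G$ at $\OO$ are those of $\N$ with coefficients in the cyclic sheaf $X_T$. There are spectral sequences converging to $HC_{p+q}(\A\rtimes\G)_\OO$ with
\[ E^2_{p,q}=H_p(\N;\widetilde{HC}_q(X_T))\qquad\text{and}\qquad E^2_{p,q}=HC_p(H_q(\N;X_T)), \]
and likewise for $HH_*$.
\end{st}

\begin{pf}
Combine \ref{model} and \ref{phi}(b). The spectral sequences are those of the double complexes $\BB(\N;CC(X_T))$ and $\BB(\N;X_T)$.
\end{pf}

\begin{st}[hyperbolic case]\label{hyp}
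If $\OO$ is hyperbolic, then
\[ HH_*(\A\rtimes\G)_\OO=\HH_*(\Z;Y),\qquad HC_*(\A\rtimes\G)_\OO=\HH_*(\N;Y), \]
and the $SBI$-sequence is the Gysin sequence with coefficients in $Y$. In particular $HC_*(\A\rtimes\G)_\OO$ is an $H^*(\N;\C)$-module on which $S=\cap\,e$. The $\widetilde{HH}_q(X)$ are $\N$-sheaves, and there are spectral sequences
\begin{align*}
E^2_{p,q}&=H_p(\Z;\widetilde{HH}_q(X))\Longrightarrow HH_{p+q}(\A\rtimes\G)_\OO,\\
E^2_{p,q}&=H_p(\N;\widetilde{HH}_q(X))\Longrightarrow HC_{p+q}(\A\rtimes\G)_\OO .
\end{align*}
\end{st}

\begin{pf}
By \ref{key}(a),(c) we have $X\simeq Y$, so $\Phi X\simeq\Phi Y$. Since $T=1$ and $B=0$ on $Y$, the first assertions follow from \ref{model} and \ref{gysin}. The homology sheaves of $Y$ are the $\widetilde{HH}_q(X)$, and the spectral sequences are those of $\BB(\Z;Y)$ and $\BB(\N;Y)$.
\end{pf}

\section{Cyclic Homology of Smooth \'Etale Groupoids}

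From now on $\G$ is smooth and $\A=C^\infty_M$. The manifold $M$ is Hausdorff, but $\G$ need not be.

\subsection{Reduction to loops and to forms}

As in \cite{Cr}, the homologies of $\conv$ are those of the $(b,b')$-bicomplex of the spaces $C_c^\infty(\G^{n+1})=\gc(\G^{n+1};C^\infty)$. Say that $(g_0,\dots,g_n)$ is \emph{joined at $i$} if $s(g_i)=r(g_{i+1})$, where $g_{n+1}=g_0$. The operator $t$ rotates the variables. The face $d_i$ restricts a function to the submanifold of strings joined at $i$, and sums over the fibers of the multiplication of $g_i$ and $g_{i+1}$; for $i=n$ the product is put in front.

\begin{prop}\label{loops}
Restriction of germs, $C_c^\infty(\G^{n+1})\to C_n(\Lambda)$, induces isomorphisms on $HH_*$, $HC_*$ and $HP_*$, compatible with the $SBI$-sequences.
\end{prop}

\begin{pf}
It suffices to compare the columns of the bicomplexes. The $b'$-complex of $C(\Lambda)$ is contracted by $\eta$. A $b'$-cycle $u\in C_c^\infty(\G^{n+1})$ equals $b'(\chi\otimes u)$ if $\chi\in C_c^\infty(M)$ is $1$ near a large enough compact set. It remains to treat $b$.

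Let $D^k_n\subset\G^{n+1}$ be the closed set of strings joined at all $i\le\min(k-1,n)$, and put $C^k_n=\gc(D^k_n;C^\infty_{\G^{n+1}})$. The germs of $d_iu$ along $D^k_{n-1}$ depend only on the germs of $u$ along $D^k_n$, and for $i\le k$ only on those along $D_n^{k+1}$. By \ref{gc}(c) we get surjections of $b$-complexes
\[ C_c^\infty(\G^{\bullet+1})=C^0\to C^1\to C^2\to\cdots,\qquad C^k_n=C_n(\Lambda)\ \text{ for }k>n . \]
So it is enough to show that $J=\ker(C^k\to C^{k+1})$ is acyclic. We have $J_n=\gc(D^k_n\setminus D^{k+1}_n;C^\infty_{\G^{n+1}})$, which is zero for $n<k$, and $b=\sum_{i>k}(-1)^id_i$ on $J$.

For $\psi\in C_c^\infty(M\times M\setminus\text{diagonal})$ define $h:J_n\to J_{n+1}$ by
\[ (hu)(g_0,\dots,g_k,y,g_{k+1},\dots,g_n)=\psi(s(g_k),y)\,u(g_0,\dots,g_n) \]
for $y$ in the open set $M\subset\G$, extended by zero. Then $d_{i+1}h=hd_i$ for $i>k$, and $d_{k+1}h$ is multiplication by $\psi(s(g_k),r(g_{k+1}))$. Hence
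\[ (bh+hb)u=(-1)^{k+1}\psi(s(g_k),r(g_{k+1}))\,u . \]
A given $u\in J_n$ is a finite sum of sections with compact supports in $D_n^k\setminus D_n^{k+1}$. On these supports $(s(g_k),r(g_{k+1}))$ stays in a compact set off the diagonal. Taking $\psi=1$ near that set shows that every cycle is a boundary.
\end{pf}

\begin{num}{\bf Stable loops}: A loop $\ga$ at $x$ defines a germ of diffeomorphism $\f$ of $(M,x)$, with $a\ga=a\circ\f$. The loop is \emph{stable} if the fixed set $V$ of $\f$ is a submanifold near $x$, if $T_xV=\ker(d_x\f-1)$, and if this subspace has an invariant complement. Then $d_x\f-1$ is invertible on $T_xM/T_xV$. A loop of finite order $k$ is stable, because in a chart centered at $x$ the map $\frac1k\sum_{i<k}(d_x\f)^{-i}\f^i$ conjugates $\f$ to $d_x\f$.

Call $\OO$ stable if all its elements are. Near a stable loop, $s$ identifies $\Lambda$ with $V$, so $\Lambda$ is a manifold near $\OO$. Let $\Omega^q$ be the restriction to $\OO$ of its sheaf of $q$-forms. These are c-soft $\N$-sheaves, and with the de Rham differential $d$ they form a finite resolution of $\C$. We write $\Omega$ for the mixed complex with $\Omega^q$ in degree $q$, $b=0$ and $B=d$.
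\end{num}

The following local statement is known (\cite{Co,BN}). We include a proof which needs no topological tensor products.

\begin{lem}\label{hkr}
If $\OO$ is stable, then $\mu(a_0,\dots,a_n)=\frac1{n!}\,a_0\,da_1\cdots da_n|_V$ defines a quasi-isomorphism of parachain complexes $X\to\Omega$.
\end{lem}

\begin{pf}
The map $\mu$ is an equivariant differential operator, so identities for it can be checked on elementary tensors. Since $\f|_V=\mathrm{id}$, the Leibniz rule gives $\mu b=0$. Also $\mu\tau\eta=\mu\eta^2=0$ and $\mu\eta\nu=d\mu$, whence $\mu B=d\mu$.

Fix $\ga$, and take a chart $\mathbb{R}^m=V\oplus V'$ centered at $x$. We use the following consequence of Hadamard's lemma. If $z_1,\dots,z_l$ are part of a coordinate system, they form a regular sequence in the ring of smooth germs, so their Koszul complex resolves the germs on $\{z=0\}$.

Let $U_{n,p}$ be the space of germs at $0$ of smooth functions $f(x_0,\dots,x_n,y)$ with values in $\bigwedge^p(\C^m)^*$. It is a double complex. One differential is $\sum_{i=0}^n(-1)^id_i$, where $d_i$ sets $x_i=x_{i+1}$ and $x_{n+1}$ means $y$. The other is contraction with the vector $y-\f(x_0)$. In the $p$-direction $U$ resolves $X_\ga$, by setting $y=\f(x_0)$. In the $n$-direction it resolves, by setting $y=x_0$, the Koszul complex $K$ of the map $v(y)=y-\f(y)$; a contraction is given by adding a dummy first variable. So we have quasi-isomorphisms
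\[ X_\ga\longleftarrow\mathrm{Tot}\,U\longrightarrow K . \]
They are linear over the germs in $x_0$. Restriction to $V$ maps them to the corresponding quasi-isomorphisms $X^V\leftarrow\mathrm{Tot}\,U^V\to K^V$ for $(V,\mathrm{id})$, where $K^V=(\Omega^*_{V,x},0)$.

By stability, the $V'$-components of $v$ are part of a coordinate system, and their zero set is $V$. Filtering by the degree in $\bigwedge V^*$, we see that $K\to K^V$ is a quasi-isomorphism. Hence so is $X_\ga\to X^V$. Finally, $H_n(X^V)\cong\Omega^n_{V,x}$, so $\mu:H_n(X^V)\to\Omega^n_{V,x}$ is a linear map between free $C^\infty_{V,x}$-modules of the same finite rank. It sends the cycle $\sum_\sigma\mathrm{sgn}(\sigma)(a_0,a_{\sigma(1)},\dots,a_{\sigma(n)})$ to $a_0\,da_1\cdots da_n$. So it is onto, and therefore bijective.
\end{pf}

\subsection{The computation}

In view of \ref{loops}, the homologies of $C(\OO)$ are written $HH_*(\conv)_\OO$, and so on.

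\begin{st}[localization]\label{loc}
The homologies at $\OO$ map to those of $\conv$ if $\OO$ is open in $\Lambda$, and receive maps from them if $\OO$ is closed. A partition of $\Lambda$ into invariant open sets decomposes $HH_*(\conv)$, $HC_*(\conv)$ and the $SBI$-sequence as direct sums. It decomposes $HP_*(\conv)$ if it is finite.
\end{st}

\begin{pf}
The maps are extension by zero and restriction. A partition gives $C(\Lambda)=\bigoplus C(\OO)$.
\end{pf}

\begin{st}[elliptic case]\label{sell}
If $\OO$ is elliptic, then
\[ HP_n(\conv)_\OO=\prod_{k\equiv n\ (2)}H_k(\N;\C)=\prod_{k\equiv n\ (2)}H_k(\Z;\C). \]
In particular the localization at the units is $\prod_{k\equiv n\,(2)}H_k(\G;\C)$.
\end{st}

\begin{pf}
By \ref{model}, \ref{hkr} and \ref{phi}, we have $C(\OO)\simeq\BB(\N;\Phi\Omega)\simeq\mathrm{Tot}\,\Br(\N;\Omega)$. The periodic complex of the last term is $\prod_{p+q\equiv n}\Br_p(\N;\Omega^q)$, with the bar and de Rham differentials. Group the factors according to $k=p-q$; there are finitely many for each $k$. This gives the product of the terms of degree $k\equiv n$ in the bar complex of the c-soft resolution $(\Omega^*,d)$ of $\C$, and the first equality follows. The second is \ref{phi}(b),(c) for $F=\C$.
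\end{pf}

\begin{st}[hyperbolic case]\label{shyp}
If $\OO$ is hyperbolic, then $HC_*(\conv)_\OO$ is an $H^*(\N;\C)$-module on which $S=\cap\,e$, and the $SBI$-sequence is the Gysin sequence with coefficients in $Y$. If $e$ is nilpotent, for instance if $\N$ has finite cohomological dimension, then $HP_*(\conv)_\OO=0$.

If $\OO$ is also stable, then
\begin{align*}
HH_n(\conv)_\OO&=\bigoplus_{p+q=n}H_p(\Z;\Omega^q),\\
HC_n(\conv)_\OO&=\HH_n\bigl(\N;(\Omega\otimes W,\ 1\otimes\partial_W+d\otimes S)\bigr).
\end{align*}
Hence there is a spectral sequence $E^2_{p,q}=H_p(\N;\Omega^q)\Rightarrow HC_{p+q}(\conv)_\OO$ whose differential $E^2_{p,q}\to E^2_{p-2,q+1}$ is $c\mapsto\pm\,d(c\cap e)$. If $e=0$, then
\begin{equation}\label{split}
HC_n(\conv)_\OO\cong\bigoplus_{p+q=n}H_p(\N;\Omega^q).
\end{equation}
\end{st}

\begin{pf}
The first sentence is \ref{hyp}. If $e$ is nilpotent then so is $S$, so $\varprojlim_S HC_*$ and $\varprojlim^1_S HC_*$ vanish, and with them $HP_*$.

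In the stable case $C(\OO)\simeq\BB(\N;\Phi\Omega)$ by \ref{model} and \ref{hkr}. The two formulas are then \ref{phi}(c) and (\ref{tw}). The spectral sequence comes from the finite filtration by the subcomplexes $\Omega^{\ge q}\otimes W$. Its first differential is induced by $d\otimes S$, and $S$ represents $e$.

If $e=0$, there is a quasi-isomorphism $f:W\to W'$ such that $fS=\partial h+h\partial$ for some $h$. Since $d\circ d=0$, the map $1\otimes f-d\otimes h$ is a chain map from the twisted complex $\Omega\otimes W$ to $(\Omega\otimes W',1\otimes\partial)\simeq(\Omega,0)$. It is a quasi-isomorphism on the quotients of the filtration, which proves (\ref{split}).
\end{pf}

\subsection{The case of cohomology}

Following \cite{Cr}, the cohomologies of $\conv$ are defined by the algebraic duals of the spaces of chains. We use Poincar\'e duality from \cite{CM}: if the units of an \'etale groupoid $\K$ form a topological $q$-manifold with orientation sheaf $or$, then $H^{k+q}(\K;or)\cong H_k(\K;\C)^\vee$.

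\begin{st}\label{coh}
If $\OO$ is elliptic and is a topological $q$-manifold, then
\[ HP^n(\conv)_\OO=\bigoplus_{k\equiv n\ (2)}H^{k+q}(\N;or). \]
The pairing with $HP_n(\conv)_\OO$ is the Poincar\'e pairing, and it embeds $HP^n(\conv)_\OO$ in $HP_n(\conv)_\OO^\vee$.
\end{st}

\begin{pf}
The quasi-isomorphisms in the proof of \ref{sell} dualize, and the periodic cochain complex is the direct sum of the spaces $\Br_p(\N;\Omega^l)^\vee$. Its cohomology is $\bigoplus_{k\equiv n}H_k(\N;\C)^\vee$, paired with $\prod_{k\equiv n}H_k(\N;\C)$ by evaluation.
\end{pf}

\subsection{Two counterexamples}

\begin{num}\label{ex1}{\bf Example}: In \cite[4.6]{Cr}, formula (\ref{split}) is asserted for every stable hyperbolic $\OO$. It can fail even as an isomorphism of abstract vector spaces. Let $\Gamma$ be the group of matrices
\[ \begin{pmatrix}1&k&m\\0&\pm1&l\\0&0&1\end{pmatrix},\qquad k,l,m\in\mathbb{Z}, \]
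and let $\ga$ be the central element with $k=l=0$, $m=1$ and sign $+$. Let $\G=\mathbb{R}\rtimes\Gamma$ for the trivial action, and $\OO=\mathbb{R}\times\{\ga\}$. This set is stable and hyperbolic.

The quotient $N=\Gamma/\langle\ga\rangle=\mathbb{Z}^2\rtimes\{\pm1\}$ has complex homology $\C,0,\C$ in degrees $0,1,2$. So for $n=2$ the right side of (\ref{split}) is $C_c^\infty(\mathbb{R})$.

The abelianization of $\Gamma$ is finite, so $H_1(\Gamma;\C)=0$. The Gysin sequence
\[ 0=H_1(N)\to H_2(\Gamma)\to H_2(N)\xrightarrow{\ \cap e\ }H_0(N)\to H_1(\Gamma)=0 \]
gives $H_2(\Gamma;\C)=0$. Hence $HH_2(\conv)_\OO=0$, and $HC_2(\conv)_\OO$ is the kernel of $B$ on $HC_0(\conv)_\OO=C_c^\infty(\mathbb{R})$. The homomorphism $\Gamma\to1$ carries this $B$ to $d:C_c^\infty(\mathbb{R})\to\Omega^1_c(\mathbb{R})$, which is injective. So the left side of (\ref{split}) is $0$.
\end{num}

\begin{num}\label{ex2}{\bf Example}: In \cite[4.2]{Cr}, the decomposition of $HP_*$ is asserted for arbitrary partitions. Let $\G$ be the discrete abelian group $A\times\bigoplus_{\mathbb{N}}\mathbb{Z}$, where $A=\bigoplus_{\mathbb{N}}\mathbb{Z}/2$, and partition $\Lambda=\G$ into points. By \ref{sell}, on the summand $\OO=A$ the map from the sum of the components to $HP_0$ is
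\[ \bigoplus_{\ga\in A}\ \prod_{k\ge0}H_{2k}(\G;\C)\longrightarrow\prod_{k\ge0}\ \bigoplus_{\ga\in A}H_{2k}(\G;\C). \]
It is not onto, because $A$ is infinite and every $H_{2k}(\G;\C)$ is non-zero.
\end{num}

\end{document}
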